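\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{property}{Property}

\begin{document}

\title{\textbf{On Computable Bayesian Oracle Properties:\\ Rapid Mixing of Quasi-posteriors with Rough Risks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quasi-posterior with the Bayesian oracle property behaves as if the true model were known. When the empirical risk is discontinuous, however, it has not been clear that even the oracle quasi-posterior can be computed. We prove that a quasi-posterior built from a bounded and very rough loss of a linear index inherits the dimension-free Poincar\'e inequality of its strongly log-concave population version. Up to logarithms, the condition on the inverse temperature $\lambda$ is the usual rate equation of empirical process theory. No normal approximation or convexity of the empirical risk is needed. For the maximum score criterion with $p$ covariates and $n$ observations, a Metropolis walk then samples the quasi-posterior in polynomial time for $p$ up to $n$ and $\lambda$ up to the statistically optimal value $p^{1/3}n^{2/3}$, both up to logarithms. One logarithm beyond this value, we show that the Poincar\'e constant can be exponentially large. As an application, Bayesian model averaging over exponentially many models has the oracle property under cubic root asymptotics and can be carried out in polynomial time.
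\end{abstract}

MSC2020 Classification Codes: 62F15, 65C05, 60J22, 60E15.

\section{Introduction}

\citet{ch03} advocated the \emph{quasi-posterior} as a computational device: an empirical risk that is too irregular to be minimized is exponentiated and then sampled by Markov chain Monte Carlo. The risks most in need of this device are the discontinuous ones, such as the maximum score criterion of \citet{m75}. Much is known about the statistical behavior of the resulting quasi-posteriors (\citealt{jt08}, \citealt{jpw15,jpw17}). In particular, \citet{jl19} showed in fixed dimension that Bayesian model averaging (BMA) with such risks has \emph{oracle properties}. The computational promise is much less understood. It has been justified when the log quasi-likelihood is uniformly close to a concave function on the region that carries the posterior mass. For a discontinuous risk in high dimension, this excludes the temperatures at which the quasi-posterior is most accurate.

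In this paper we justify the promise at those temperatures, and we locate, up to logarithms, the temperature at which rapid mixing ends.

We begin with the notation. The data $\DD=\{D_1,\ldots,D_n\}$ are independent copies of an observation $D$, which includes a covariate vector $X\in\RR^p$. The loss depends on the parameter through a linear index, $g(D,\theta)=\ell(D,X^\top\theta)$. With $g_i(\theta)=g(D_i,\theta)$, the empirical and theoretical risks are $R_n=n^{-1}\sum_i g_i$ and $R=\E g_1$. A prior $\pi$ and an inverse temperature $\lambda>0$ give the quasi-posterior
\begin{equation}\label{post}
\Pi(d\theta|\DD)\propto e^{-\lambda R_n(\theta)}\pi(d\theta).
\end{equation}
In BMA the prior is a mixture $\sum_M\pi(M)\pi(d\theta|M)$ over candidate models. Conditioning on the true model $M^*$ gives the oracle posterior $\Pi(\cdot|M^*,\DD)$.

\subsection{The oracle posterior still has to be computed}

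The basic inequality of \citet{jl19} is
\begin{equation}\label{jl}
\|\Pi(\cdot|\DD)-\Pi(\cdot|M^*,\DD)\|_{\TV}\le 1-\pi(M^*|\DD).
\end{equation}
In a regular model it settles the computational question along with the statistical one, since the oracle posterior is nearly normal once $M^*$ has been found. With a discontinuous risk, the oracle density jumps across $n$ hyperplanes. The number of cells they form is exponential in the dimension of $M^*$, so \eqref{jl} only reduces one hard integral to another.

\subsection{Normal approximation breaks down at the useful temperatures}

Consider the maximum score loss $g(D,\theta)=-YI(X^\top\theta\ge X_0)$ with $Y\in\{-1,1\}$, the standard example of cubic root asymptotics (\citealt{kp90}). An order of magnitude calculation shows the difficulty. The quasi-posterior lives on a ball of radius $\epsilon\asymp(p/\lambda)^{1/2}$. Between two typical points of this ball, the noise $\lambda(R_n-R)$ changes by about $\lambda(\epsilon/n)^{1/2}$. Its oscillation over the ball is larger by a factor $p^{1/2}$.

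An argument that treats the noise as a bounded perturbation therefore needs $\lambda\preceq n^{2/3}/p$, up to logarithms. The radius is then at least $p/n^{1/3}$, and even consistency requires $p\prec n^{1/3}$. The radius one wants is $(p/n)^{1/3}$, which \citet{mbr21} showed to be the minimax rate for binary choice under a margin condition. It calls for $\lambda\asymp p^{1/3}n^{2/3}$. At that temperature the noise differs by about $p^{1/2}$ between typical points and oscillates by about $p$, so perturbation bounds on the mixing time are exponential in $p$.

\subsection{What the results mean for quasi-Bayesian inference}

\noindent 1. {\it On rough risks in general:} Let $\sigma^2(r)$ be the mean square oscillation of the loss when the index moves by $r$. The familiar condition for a convergence rate $\epsilon$ is $\{p\sigma^2(\epsilon)/n\}^{1/2}\preceq\epsilon^2$. Theorem \ref{main} shows that this condition, taken at $\epsilon=(p/\lambda)^{1/2}$ and strengthened by logarithms, also transfers a dimension-free Poincar\'e inequality from the population to the sample. The theoretical risk has to be smooth, but the loss may vary on any polynomially small scale.

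\noindent 2. {\it On the choice of inverse temperature:} The maximum score quasi-posterior can be sampled in polynomial time for $\lambda$ up to $p^{1/3}n^{2/3}/(\ln n)^{15}$ and $p$ up to $n/(\ln n)^{26}$ (Theorem \ref{cube}). In a Gaussian example, its Poincar\'e constant exceeds $e^p$ once $\lambda\ge p^{1/3}n^{2/3}\ln n$ (Theorem \ref{sharp}). Thus the threshold for rapid mixing and the statistically optimal temperature agree up to logarithms.

\noindent 3. {\it On model averaging:} With polynomially many candidate covariates and a true model of growing dimension, one polynomial time algorithm samples both the BMA quasi-posterior and the oracle posterior (Theorem \ref{bma}). It is told neither $M^*$ nor its size.

\subsection{Related works}

The closest earlier work is \citet{bc09}. They allow discontinuous criteria in growing dimension and obtain polynomial mixing from a uniform quadratic approximation of the log quasi-likelihood. Their bound is exponential in the error of that approximation. \citet{ty24} sharpen the dimension dependence for nonsmooth losses, again in the regime of normal approximation. \citet{nw24} and \citet{cz25} go beyond that regime for smooth likelihoods, by proving that the sample log-likelihood is locally concave. \citet{zlc17} treat the zero-one loss, but they bound the time to hit a good set and not the time to reach equilibrium. To our knowledge, no polynomial bound was available for the maximum score quasi-posterior near $\lambda=p^{1/3}n^{2/3}$ with $p$ growing like a power of $n$. Point estimation is an easier task and can be done by smoothing the score (\citealt{h92}, \citealt{fnz22}). We use that idea to start the chain.

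In the language of statistical physics, \eqref{post} is a perceptron model. Mixing results for spin glasses, such as \citet{ajkpv24} and \citet{hmrw25}, concern smooth Hamiltonians and do not apply here. We borrow several tools from that area. Stochastic localization is due to \citet{e13}, and the passage from covariance bounds to functional inequalities follows \citet{bb21} and \citet{ce22}. Adding observations one at a time is the cavity method (\citealt{mz89}, \citealt{t11}), and our quadratic correction plays the role of the Onsager term of \citet{tap77}. Our central limit theorem uses a martingale embedding as in \citet{emz20}, and its rate resembles that of \citet{bcg20}. What is new is an induction on the sample size, in which the Poincar\'e inequality for $i-1$ observations is used to prove it for $i$ observations.

\subsection{Organization of the paper}

Section 2 defines the computational properties that we study. Section 3 states the general theorem and the propositions behind it. Section 4 treats the maximum score criterion, including BMA and the lower bound. Section 5 discusses limitations, and Section 6 contains all the proofs.

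We write $L=\ln n$. The Euclidean norm is $|\cdot|$, the operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$, and $\|\cdot\|_k$ is the $L^k$ norm of a random variable. Inequalities between symmetric matrices are in the positive semidefinite order. For sequences, $a_n\prec b_n$, $a_n\preceq b_n$ and $a_n\asymp b_n$ mean that $a_n/b_n$ tends to zero, is bounded, and is bounded away from zero and infinity. The assumptions involve a fixed constant $K\ge2$. Positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $K$ and on the accuracy exponent $A$ where one appears. All statements are for $n$ large enough in terms of these two numbers.

\section{Computational Oracle Properties}

The Poincar\'e constant $C_P(\mu)$ of a probability measure $\mu$ is the smallest number such that $\Var_\mu f\le C_P(\mu)\E_\mu|\nabla f|^2$ for all locally Lipschitz $f$. It is the relaxation time of the Langevin diffusion for $\mu$. If the population measure proportional to $e^{-\lambda R}\pi$ is strongly log-concave with curvature of order $\lambda$, its Poincar\'e constant is of order $1/\lambda$. Our first property asks for the same when $R$ is replaced by $R_n$.

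\begin{property}\label{P1}
The quasi-posterior has the Poincar\'e property if $C_P(\Pi(\cdot|\DD))\le C/\lambda$ with probability tending to one.
\end{property}

The next two properties concern algorithms. We count arithmetic operations on real numbers, evaluations of fixed elementary functions, and normal or uniform random draws.

\begin{property}\label{P2}
The quasi-posterior is computable if for every fixed $A>0$ there is a randomized algorithm with at most $n^C$ operations whose output law $\widehat\Pi$, given the data, satisfies $\|\widehat\Pi-\Pi(\cdot|\DD)\|_{\TV}\le n^{-A}$ with probability tending to one.
\end{property}

\begin{property}\label{P3}
The BMA quasi-posterior has the computable oracle property if Property \ref{P2} holds with an algorithm that does not use $M^*$, and if also $\|\widehat\Pi-\Pi(\cdot|M^*,\DD)\|_{\TV}\le n^{-A}$ with probability tending to one.
\end{property}

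On a bounded parameter space, averaging independent runs then gives the quasi-posterior mean to any inverse polynomial accuracy. The following proposition leads from Property \ref{P1} to Property \ref{P2}. It is assembled from known arguments, in particular those of \citet{alpw24}. A lazy walk is one that stays put with probability $1/2$ at each step.

\begin{prop}\label{rwm}
Let $\mu\propto e^{-H}$ on $\RR^p$ satisfy $C_P(\mu)\le1$ and $\|\nabla^2H\|\le\Gamma$, where $\Gamma\ge1$. Start the lazy Metropolis walk with $N(0,(\Gamma p)^{-1}I)$ increments from a law $\mu_0\le e^a\mu$. After $j$ steps its total variation distance from $\mu$ is at most $\exp\{a/2-cj/(\Gamma^2p)\}$.
\end{prop}

A polynomially large $\Gamma$ is affordable here. So a jump in the loss can be replaced by a ramp of width $n^{-C}$, which we will show to be invisible in total variation. The real task is to bound $C_P$.

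\section{Quasi-posterior with Rough Risk}\label{general}

In this section $\pi$ is a positive density on $\RR^p$. Roughness is measured by
\[
\sigma^2(r)=\sup_{\theta\in\RR^p}\E\sup_{|u|\le r}\left[\ell(D,X^\top\theta+u)-\ell(D,X^\top\theta)\right]^2 .
\]
Our assumptions are as follows.

\begin{itemize}
\item[(A1)] $K^{-1}I\le\E(XX^\top)\le KI$. The law of $X-\E X$ is symmetric about zero, and $X$ satisfies the logarithmic Sobolev inequality $\mathrm{Ent}\,[F^2(X)]\le K\E|\nabla F(X)|^2$ for smooth $F$.
\item[(A2)] $|\ell|\le1$, and $u\mapsto\ell(D,u)$ has two continuous derivatives, both bounded by $n^K$.
\item[(A3)] $|\nabla R|\le K$. The function $V=\lambda R-\ln\pi$ is twice continuously differentiable, with $K^{-1}\lambda I\le\nabla^2V\le K\lambda I$ and $|\nabla V(0)|\le n^K$.
\item[(A4)] $L^2\le p\le n$, $1\le\lambda\le n/L^{20}$, and $\lambda^2\sigma^2\big(L^2\sqrt{p/\lambda}\big)\le np/L^{20}$.
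\end{itemize}

(A1) covers Gaussian covariates and independent uniform covariates, with or without an intercept. The rest of $D$ may depend on $X$ in any way. The derivative bound in (A2) only asks that jumps be spread over a polynomially short interval. (A3) concerns the population and says nothing about the shape of $R_n$. Section 4 shows how to proceed when $R$ is convex only near its minimizer. Without the logarithms, the last part of (A4) is the rate equation of Section 1.3.

\begin{thm}\label{main}
Under (A1)--(A4), with probability at least $1-e^{-cp}$,
\[
C_P(\Pi(\cdot|\DD))\le C/\lambda .
\]
In particular, the Poincar\'e property (Property \ref{P1}) holds.
\end{thm}

The next two subsections set out the ingredients of the proof. Both assume (A1)--(A4).

\subsection{Bounding the Poincar\'e constant: Covariances of Gaussian tilts}\label{tilts}

We make two reductions, each of which only enlarges $K$. First, a linear change of variables gives $\E(XX^\top)=I$. Second, let $\cX=\{x:p/2\le|x|^2\le2p\}$. By (A1), $P(X\notin\cX)\le2e^{-cp}$, which is smaller than any power of $1/n$. Multiplying $\ell$ by $I(X\in\cX)$ therefore changes $\nabla R$ and $\nabla^2R$ by $o(1)$ uniformly. It does not increase $\sigma$, and it leaves \eqref{post} unchanged with probability at least $1-2ne^{-cp}$. So we assume that $\ell(D,\cdot)=0$ when $X\notin\cX$.

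Put
\[
w=\lambda/n,\quad\delta=1/L,\quad\alpha=\lambda/K,\quad c_0=1/(1+2K^2),\quad\bar t=n^{K+5},\quad N=n^{K+20}.
\]
Let $\chi(\theta)\in[0,1]$ be a fixed smooth function of $|\theta|/N$ that equals $1$ for $|\theta|\le N$ and $0$ for $|\theta|\ge2N$. The noise of the first $i$ observations, cut off far from the origin, is
\[
W_i=w\chi\sum_{j\le i}(g_j-R).
\]
Below, $W$ stands for any of the functions $W_i$ or $W_i-w\chi R$. They all satisfy $|W|\le3n$ and $\|\nabla^2W\|\le n^{K+3}$. The \emph{tilt} of $W$ with field $y\in\RR^p$ and precision $t\ge\alpha/2$ is the probability measure
\[
\nu^W_{y,t}(d\theta)\propto\exp\left\{-V(\theta)-W(\theta)+y^\top\theta-(t-\alpha)|\theta|^2/2\right\}d\theta .
\]
Apart from the cutoff, the quasi-posterior is $\nu^{W_n}_{0,\alpha}$. We write $m_\nu$, $\Sigma_\nu$ and $T_\nu$ for the mean, the covariance matrix and the third central moment tensor of a measure $\nu$.

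We will use a standard fact. If the Hessian of a negative log density lies between $aI$ and $bI$ with $a>0$, then $C_P\le1/a$ and $I/b\le\Sigma\le I/a$, by the Brascamp--Lieb and Cram\'er--Rao inequalities. Moreover, the distance to the mode exceeds $\sqrt{p/a}+r$ with probability at most $e^{-ar^2/2}$. In particular the tilts of $W_0=0$ satisfy $c_0I/t\le\Sigma\le I/t$. For $a=1,2$, we call $W$ \emph{$a$-regular} if
\begin{equation}\label{reg}
e^{-a\delta}c_0I/t\le\Sigma_{\nu^W_{y,t}}\le e^{a\delta}I/t\qquad\text{for all }y\in\RR^p\text{ and }t\ge\alpha .
\end{equation}
Adding a function of oscillation $\epsilon$ to $W$ changes every variance by a factor between $e^{-\epsilon}$ and $e^\epsilon$. Since $4w\le\delta$,
\begin{equation}\label{onestep}
W_{i-1}\text{ is 1-regular}\quad\Longrightarrow\quad W_{i-1}-w\chi R\text{ and }W_i\text{ are 2-regular}.
\end{equation}

\begin{prop}\label{loc}
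Let $W$ be 2-regular and $\nu=\nu^W_{y,t}$ with $t\ge\alpha/2$. Then $cI/t\le\Sigma_\nu\le CI/t$ and $C_P(\nu)\le C/t$. For every $v\in\RR^p$,
\[
\ln\E_\nu e^{v^\top(\theta-m_\nu)}\le C|v|^2/t,\qquad\|T_\nu(v,\cdot,\cdot)\|_{\HS}\le Ct^{-3/2}|v| .
\]
\end{prop}

The plan is to prove by induction that every $W_i$ is 1-regular. Using \eqref{onestep} at each step would lose far too much, so we need a much finer estimate of what one observation does.

\subsection{Bounding the effect of one observation: A corrected update}

A \emph{remainder} is a function $Z(x)\ge0$ that vanishes outside $\cX$ and satisfies
\[
\|Z(X)\|_k\le CLk/p\qquad\text{for all }k\ge2 .
\]
A sum of boundedly many remainders is a remainder. The next result says that under a tilt, the index of a new observation is normal up to an error of order $L/p$. This is where the roughness of the loss stops mattering.

\begin{prop}\label{clt}
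Let $W$ be 2-regular, $\nu=\nu^W_{y,t}$ with $\alpha/2\le t\le3\bar t$, and fix $A>0$. There is a remainder $Z$ such that for all $x\in\cX$ and all bounded Lipschitz $h:\RR\to\RR$,
\[
\left|\E_\nu h(x^\top\theta)-\int h\,dN(x^\top m_\nu,x^\top\Sigma_\nu x)\right|\le Z(x)\sup|h|+n^{-A}\mathrm{Lip}(h).
\]
\end{prop}

A \emph{frame} is a pair $(m,s)\in\RR^p\times(0,\infty)$, to be thought of as a mean and a total variance. Given a frame and a covariate value $x$, put
\[
\tau=s/p,\qquad\xi=x^\top(\theta-m)/\sqrt s,\qquad Q=|\theta-m|^2/s-1 .
\]
The \emph{test functions} of the frame are $f=v^\top(\theta-m)/\sqrt\tau+r\sqrt p\,Q$ with $|v|\le1$ and $|r|\le1$. We write $\nu^f$ for the probability measure proportional to $e^f\nu$. A tilt $\nu$ of a 2-regular $W$ is \emph{centered} in the frame if its precision $t$ lies in $[0.6\alpha,2\bar t]$ and, for a constant $C_0$ depending only on $K$,
\begin{equation}\label{cent}
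C_0^{-1}\le t\tau\le C_0,\qquad|\E_\nu f|\le C_0\quad\text{for all test functions }f.
\end{equation}
Let $\gamma$ be the standard normal law. For a function $h$ of a real variable $z$, define
\[
h_0=\int h\,d\gamma,\qquad h_1=\int zh\,d\gamma,\qquad h_2=\frac12\int(z^2-1)h\,d\gamma .
\]

For an observation $D$, let
\begin{equation}\label{phi}
\phi(z)=w\chi(m)\left[\ell(D,X^\top m+\sqrt s\,z)-\ell(D,X^\top m)\right],\qquad
1+\psi(z)=\frac{e^{-\phi(z)+bz}}{\int e^{-\phi(z')+bz'}\gamma(dz')},
\end{equation}
where $b$ is chosen so that $\psi_1=0$. There is exactly one such $b$. Indeed $|\phi|\le2w$, so the law $(1+\psi)\gamma$ has variance in $[1/2,2]$ for every $b$, and this variance is the derivative of its mean $\psi_1$ with respect to $b$. Taking $x=X$ in $\xi$, define
\[
F_D(\theta)=-w\chi(\theta)g(D,\theta)+b\xi-\psi_2Q,\qquad
G(\theta)=w\chi(\theta)R(\theta)-\E_D(\phi_1\xi+\phi_2Q),
\]
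where $\E_D$ averages over the observation. Multiplication by $e^{G+F_{D_i}}$ turns a tilt of $W_{i-1}$ into a tilt of $W_i$, because the terms in $\xi$ and $Q$ only move the field and the precision. These terms are chosen to cancel the main effect of the new observation.

\begin{prop}\label{step}
Fix a frame with $s\le Cp/\lambda$, and condition on $D_1,\ldots,D_{i-1}$. The bound
\begin{equation}\label{mgf}
\E_{D_i}\exp(\pm pL^6\iota)\le e^{p/n}
\end{equation}
holds for each of the following functions $\iota$ of $D_i$:

\noindent(i) $\iota=(\psi_2+\E_D\phi_2)/p$;

\noindent(ii) $\iota=\ln\E_{\nu^+}e^f-\ln\E_\nu e^f$. Here $f$ is a test function, $W_{i-1}$ is assumed 1-regular, $\nu$ is a centered tilt of $W_{i-1}$ with precision in $[0.8\alpha,1.5\bar t]$, and $\nu^+\propto e^{G+F_{D_i}}\nu$.
\end{prop}

By \eqref{mgf}, the sum of $n$ such increments exceeds $\delta^4$ with probability about $e^{-pL^2}$. This is small enough for a union bound over a fine net of tilts and directions. A fixed point argument then shows that every relevant tilt of $W_i$ is reached from some tilt of $W_0$ and has nearly the same covariance. This restores 1-regularity and closes the induction.

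\section{Cubic Root Asymptotics in Growing Dimension}

Let $D=(Y,X_0,X)$ with $Y\in\{-1,1\}$, and let $g(D,\theta)=-YI(X^\top\theta\ge X_0)$. The coefficient of $X_0$ is fixed for identification. The parameter space $\Theta\subset\RR^p$ is a closed ball about the origin of radius at most $K$. We impose the following conditions.

\begin{itemize}
\item[(C1)] $X$ satisfies (A1), and $p\le n^K$.
\item[(C2)] Given $X$, the variable $X_0$ has a density $f_0(u|X)\le K$. The function $q(u,X)=\E(Y|X_0=u,X)f_0(u|X)$ satisfies $|\partial_uq|\le K$ and $|\partial_u^2q|\le n^K$.
\item[(C3)] There is a $\theta^*$ such that $(\theta-\theta^*)^\top\nabla R(\theta)\ge|\theta-\theta^*|^2/K$ for all $\theta\in\Theta$. The ball of radius $1/K$ about $\theta^*$ lies in $\Theta$, and $\nabla^2R\ge I/K$ on it.
\end{itemize}

Under (C2),
\begin{equation}\label{derivs}
\nabla R(\theta)=-\E[Xq(X^\top\theta,X)],\qquad\nabla^2R(\theta)=-\E[XX^\top\partial_uq(X^\top\theta,X)].
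\end{equation}
Manski's median restriction says that $q(u,X)$ has the sign of $X^\top\theta^*-u$. It already implies $(\theta-\theta^*)^\top\nabla R(\theta)\ge0$, and (C3) makes this quantitative. For an example, let $(X_0,X)$ be standard normal, let $\Theta$ have radius $2$, and let $|\theta^*|\le1$. By \eqref{derivs}, the conditions hold with a dimension-free $K$ when $\E(Y|X_0,X)$ is a fixed positive multiple of $\tanh\{(X^\top\theta^*-X_0)/\varsigma(X)\}$. The scale $\varsigma$ can be any measurable function bounded away from zero and infinity.

We consider two priors. The first is uniform on $\Theta$. The second is a BMA prior on all subsets $M\subseteq\{1,\ldots,p\}$, with $\pi(M)\propto e^{-\kappa|M|}$ and $\pi(\cdot|M)$ uniform on $\Theta\cap\RR^M$. For it, $M^*$ is the support of $\theta^*$, $d=|M^*|$, and $\theta_{\min}=\min_{j\in M^*}|\theta_j^*|$.

Fix a twice continuously differentiable, piecewise polynomial distribution function $\Psi$ on $[-1,1]$. For $\rho>0$, let $g_\rho(D,\theta)=-Y\Psi((X^\top\theta-X_0)/\rho)$, with risks $R_{n,\rho}$ and $R_\rho$, and let $R_{n,0}=R_n$. Set $\epsilon=\sqrt{p/\lambda}$ for the uniform prior and $\epsilon=\sqrt{\kappa/\lambda}/L$ for BMA. The algorithm has three stages.

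\noindent 1. {\it Pilot:} Split the data into $\lceil L^2\rceil$ batches of equal size, discarding any leftover, and start at $0$. For each batch in turn, take a gradient step on the batch average of $g_\epsilon$ with a small step size $c_1=c_1(K)$, soft-threshold each coordinate at $c_1L^2(n\epsilon)^{-1/2}$, and project onto $\Theta$. Call the result $\widehat\theta$.

\noindent 2. {\it Model:} For BMA, keep the coordinates in $\widehat M=\{j:|\widehat\theta_j|>L\epsilon\}$ and set the others to zero. For the uniform prior, keep all coordinates.

\noindent 3. {\it Walk:} Let $\rho=n^{-A-K-2}$ and $\Gamma=n^3/\rho^2$. In the kept coordinates, start uniformly within distance $1/n$ of $\widehat\theta$. Run $\lceil\Gamma^2n^3\rceil$ steps of the walk of Proposition \ref{rwm} for the density proportional to $e^{-\lambda R_{n,\rho}}I(\theta\in\Theta)$.

The next two theorems are about the exact quasi-posterior \eqref{post}, with the discontinuous loss.

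\begin{thm}\label{cube}
Suppose that (C1)--(C3) hold, the prior is uniform on $\Theta$, $p\ge L^2$, and
\[
pL^2\le\lambda\le p^{1/3}n^{2/3}/L^{15}.
\]
Then the quasi-posterior is computable (Property \ref{P2}) by the algorithm above. Moreover, $\Pi(|\theta-\theta^*|^2>CpL/\lambda\,|\,\DD)\to0$ in probability.
\end{thm}

The range of $\lambda$ is nonempty whenever $p\le n/L^{26}$. At its upper end the contraction rate is $(p/n)^{1/3}L^8$. The quasi-posterior mean, which is the estimator studied by \citet{jpw15,jpw17}, is computable throughout the range.

\begin{thm}\label{bma}
Suppose that (C1)--(C3) hold, the BMA prior is used, $d\ge L^2$, and
\[
\lambda\le d^{1/3}n^{2/3}/L^{15},\qquad dL^2\le\kappa\le\lambda\theta_{\min}^2/L .
\]
Then $1-\pi(M^*|\DD)\le e^{-\kappa/4}$ with probability tending to one, and the computable oracle property (Property \ref{P3}) holds.
\end{thm}

The number of candidate models is $2^p$, and $p$ can be any power of $n$. When $\theta_{\min}\asymp d^{-1/2}$, the conditions allow $d$ up to $n^{2/5}/L^{11}$.

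Our last result shows that the upper limit on $\lambda$ reflects a real change in the quasi-posterior.

\begin{thm}\label{sharp}
Let $(X_0,X)$ be standard normal and $\E(Y|X_0,X)=-\frac12\tanh X_0$, so that (C1)--(C3) hold with $\theta^*=0$. Let the prior density be a positive constant on a ball of fixed radius about $0$. Suppose that $L^2\le p\le n/L^{26}$, $0\le\rho\le1/n$, and
\[
\lambda\ge Lp^{1/3}n^{2/3}.
\]
Then, with probability tending to one, the quasi-posterior built from $R_{n,\rho}$ has $C_P\ge e^p$.
\end{thm}

This applies to the smoothed loss and confining prior for which (A1)--(A3) are checked in the proof of Theorem \ref{cube}. Hence the last inequality in (A4) cannot be relaxed by more than a power of $L$.

\section{Discussion}

For rough losses of a linear index, the inequality that governs the contraction of a quasi-posterior also governs its mixing. In the range of Theorem \ref{main} the empirical risk can have many local minima, but none of them traps the Langevin diffusion, because the loss of volume near a minimum outweighs its depth. Theorem \ref{sharp} shows that for the maximum score criterion this balance reverses just after the optimal contraction rate is reached.

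The results have several limits. We have not optimized the powers of $L$ or the degree of the polynomial running time, so the bounds are not a guide to tuning. (A1) excludes discrete covariates other than an intercept. Symmetry is used only once, for the mean of a cubic form in Lemma \ref{poly}. Theorem \ref{bma} uses a heavier complexity penalty than BIC, and we do not claim that its condition on $\theta_{\min}$ is the weakest possible. Theorem \ref{sharp} rules out a spectral gap but not every efficient algorithm. Finally, (A3) is a form of point identification. It would be interesting to extend the induction to the partially identified models of \citet{jl19}, where the population measure is flat in some directions.

\section{Technical Details}

\subsection{Proof of propositions}

\begin{proof}[Proof of Proposition \ref{rwm}]
Buser's inequality for weighted spaces (\citealt{l04}, \citealt{dm21}) states that if $\nabla^2H\ge-\Gamma I$, then the Cheeger constant of $\mu$ is at least $c\min\{C_P^{-1/2},C_P^{-1}\Gamma^{-1/2}\}$. Here this is at least $c\Gamma^{-1/2}$. Hence two sets $B_1,B_2$ at distance at least $r$ satisfy
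\begin{equation}\label{iso}
\mu((B_1\cup B_2)^c)\ge cr\Gamma^{-1/2}\min\{\mu(B_1),\mu(B_2)\}.
\end{equation}
For an increment $z$, $H(\theta+z)-H(\theta)\le z^\top\nabla H(\theta)+\Gamma|z|^2/2$. By the symmetry of $z$ and Jensen's inequality, a proposal is accepted with probability at least $e^{-1/2}/2>0.3$. Let $r=(\Gamma p)^{-1/2}/5$, $|\theta-\theta'|\le r$, and $H(\theta)\le H(\theta')$. The two proposal laws are within $0.1$ in total variation, and any point is at least as likely to be accepted from $\theta'$ as from $\theta$. So the lazy transition laws from $\theta$ and $\theta'$ share mass at least $0.1$.

Given a set $B$, let $B_1\subseteq B$ and $B_2\subseteq B^c$ consist of the points from which the walk changes side with probability less than $0.05$. These sets are at distance at least $r$. By reversibility, the flow out of $B$ is at least $0.025\mu((B_1\cup B_2)^c)$. If $B_1$ and $B_2$ carry at least half the mass of $B$ and $B^c$, apply \eqref{iso}. Otherwise $\mu((B_1\cup B_2)^c)\ge\min\{\mu(B),\mu(B^c)\}/2$. In both cases the conductance $\Phi$ is at least $c/(\Gamma\sqrt p)$. Corollary 1.5 of \citet{ls93} bounds the distance after $j$ steps by $e^{a/2}(1-\Phi^2/2)^j$.
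\end{proof}

The next two proofs use stochastic localization (\citealt{e13}, \citealt{ce22}), in the following form. Draw $\theta$ from $\nu=\nu^W_{y,t}$ and observe $y_u=y+(u-t)\theta+B'_{u-t}$ for $u\ge t$, where $B'$ is an independent Brownian motion. The conditional law of $\theta$ at time $u$ is $\nu_u=\nu^W_{y_u,u}$. For a Brownian motion $B$ and any $f$ of polynomial growth, $\E_{\nu_u}f$ is a martingale with $d\E_{\nu_u}f=\Cov_{\nu_u}(f,\theta)^\top dB_u$. In particular, the moments of $\nu_u$ satisfy
\begin{equation}\label{sl}
dm_u=\Sigma_u\,dB_u,\qquad d\Sigma_u=T_u(dB_u,\cdot,\cdot)-\Sigma_u^2\,du .
\end{equation}

\begin{proof}[Proof of Proposition \ref{loc}]
The covariance bounds are part of \eqref{reg} when $t\ge\alpha$. If $t=\alpha-r$ with $0<r\le\alpha/2$, use $e^{r|\theta|^2/2}\propto\int e^{z^\top\theta-|z|^2/(2r)}dz$ to write $\nu$ as a mixture of the measures $\nu^W_{y+z,\alpha}$. The negative log density of the mixing law has Hessian $I/r-\Sigma_{\nu^W_{y+z,\alpha}}\ge I/(2\alpha)$. The mean of $\nu^W_{y+z,\alpha}$ is a $(1.5/\alpha)$-Lipschitz function of $z$. The law of total variance now gives $cI/\alpha\le\Sigma_\nu\le6I/\alpha$. The bound on the Laplace transform follows, since the Hessian of its logarithm is the covariance of a tilt with the same precision.

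If $t\ge\bar t$, the Hessian of the negative log density is at least $tI/2$, so $C_P(\nu)\le2/t$. If $t<\bar t$, then
\[
-\frac{d}{du}\E\Var_{\nu_u}f=\E|\Cov_{\nu_u}(f,\theta)|^2\le\E\left[\|\Sigma_u\|\Var_{\nu_u}f\right].
\]
Here $\|\Sigma_u\|\le e^{2\delta}/u$ for $u\ge\alpha$, and $\|\Sigma_u\|\le6/\alpha$ for $u<\alpha$. Integrating up to $\bar t$ gives
\[
\Var_\nu f\le C(\bar t/t)^{e^{2\delta}}\E\Var_{\nu_{\bar t}}f\le\frac{C}{t}(\bar t/t)^{e^{2\delta}-1}\E_\nu|\nabla f|^2 .
\]
The middle factor is bounded because $\bar t/t\le n^C$ and $\delta=1/\ln n$. So $C_P(\nu)\le C/t$. For a symmetric matrix $B$, this implies
\begin{equation}\label{quad}
\Var_\nu\left[(\theta-m_\nu)^\top B(\theta-m_\nu)\right]\le Ct^{-2}\|B\|_{\HS}^2 .
\end{equation}
The inner product of $T_\nu(v,\cdot,\cdot)$ with $B$ is the covariance of this quadratic form with $v^\top\theta$. The Cauchy--Schwarz inequality gives the last claim.
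\end{proof}

\begin{lem}\label{poly}
Let $|v|\le1$. Let $B,S$ be symmetric matrices with $\|B\|_{\HS}\le1$ and $\|S\|\le1$. Let $T$ be a symmetric 3-tensor with $\|T(u,\cdot,\cdot)\|_{\HS}\le|u|$ for all $u$. For $k\ge2$, each of
\[
\frac{(v^\top X)^2}{p},\quad\frac{|X^\top BX-\tr B|}{p},\quad\frac{(X^\top SX-\tr S)^2}{p^2},\quad\frac{|T(X,X,\cdot)|^2}{p^2},\quad\frac{|T(X,X,SX)|}{p^{3/2}},
\]
when multiplied by $I(X\in\cX)$, has $L^k$ norm at most $Ck/p$.
\end{lem}

\begin{proof}
All five are bounded on $\cX$, so we may assume $k\le p$ and drop the indicator. By \citet{as94}, (A1) implies $\|F(X)-\E F(X)\|_j\le C\sqrt j\,\|\,|\nabla F(X)|\,\|_j$ for $j\ge2$. This bounds the $L^{2k}$ norms of $v^\top X$ and $|BX|$ by $C\sqrt k$, and that of $|X|$ by $C\sqrt p$. A second application gives $\|X^\top BX-\tr B\|_k\le Ck$ and $\|X^\top SX-\tr S\|_{2k}\le C\sqrt{kp}$. The first three claims follow.

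Consider the vector $U=T(X,SX,\cdot)$. We have $|\E U|\le\sqrt p$, because $|\tr(T(u,\cdot,\cdot)S)|\le\sqrt p\,|u|$. Each coordinate of $U$ is a quadratic form with Hilbert--Schmidt norm at most one, so it has bounded variance. Thus $\E|U|\le C\sqrt p$. The gradient of $|U|$ has norm at most $2|X|$, so $\|\,|U|\,\|_{2k}\le C\sqrt{kp}$. The case $S=I$ is the fourth claim.

The cubic form has gradient $2U+ST(X,X,\cdot)$, so it is within $Ck\sqrt p$ of its mean in $L^k$. To bound the mean, expand in $\E X$ and $X-\E X$. Terms of odd degree in $X-\E X$ vanish by symmetry. Since $|\E X|\le1$ and $\Cov(X)\le I$, the other terms sum to at most $1+3\sqrt p$ in absolute value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clt}]
Let $U(a,v)=\int h(a+\sqrt v\,z)\gamma(dz)$. Then $\partial_vU=\partial_a^2U/2$ and
\begin{equation}\label{heat}
|\partial_a^jU(a,v)|\le Cv^{-j/2}\sup|h|,\qquad j\le4 .
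\end{equation}
Along the localization of $\nu$, put $a_u=x^\top m_u$ and $v_u=x^\top\Sigma_ux$, and apply It\^o's formula to $U(a_u,v_u)$. By \eqref{sl}, the drift of $v_u$ cancels the contribution of the quadratic variation of $a_u$. The remaining drift is
\[
\tfrac12\,\partial_a^3U\cdot T_u(x,x,\Sigma_ux)+\tfrac18\,\partial_a^4U\cdot|T_u(x,x,\cdot)|^2 .
\]
By Proposition \ref{loc}, $v_u\ge cp/u$. Also $\widehat T_u=u^{3/2}T_u/C$ and $S_u=u\Sigma_u/C$ satisfy the hypotheses of Lemma \ref{poly}. So the drift is at most $C\zeta_u(x)\sup|h|/u$ in absolute value, where
\[
\zeta_u(x)=p^{-3/2}|\widehat T_u(x,x,S_ux)|+p^{-2}|\widehat T_u(x,x,\cdot)|^2 .
\]
Stop at $u_*=\bar t\,n^{2A+2}$. The integrands are bounded, so the stochastic integral has mean zero. At time $u_*$, the martingale $\E_{\nu_u}h(x^\top\theta)$ is within $2\sqrt{v_{u_*}}\,\mathrm{Lip}(h)\le n^{-A}\mathrm{Lip}(h)$ of $U(a_{u_*},v_{u_*})$. This proves the inequality with
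\[
Z(x)=C\,I(x\in\cX)\int_t^{u_*}\E\zeta_u(x)\,\frac{du}{u}.
\]
The localization does not depend on $x$, and $\ln(u_*/t)\le CL$. Minkowski's inequality and Lemma \ref{poly} show that $Z$ is a remainder.
\end{proof}

Two more lemmas prepare for Proposition \ref{step}.

\begin{lem}\label{near}
Let $\nu$ be centered with precision $t$, let $f$ be a test function, and let $|a|\le4$. Then $\nu^{af}$ is a tilt with precision $t\{1+O(p^{-1/2})\}$, under which every test function has mean $O(1)$ and variance $O(1)$. Moreover $\E_\nu e^{4|f|}\le C$ and $\|\Sigma_{\nu^f}-\Sigma_\nu\|_{\HS}\le C\tau$.
\end{lem}

\begin{proof}
The precision changes by at most $8/(\tau\sqrt p)$, so $C_P(\nu^{af})\le C\tau$ by Proposition \ref{loc}. Every test function $f'$ has $|\nabla f'|^2\le C(2+Q)/\tau$, hence $\Var_{\nu^{af}}f'\le C(2+\E_{\nu^{af}}Q)$. Also $\partial_a\E_{\nu^{af}}f'=\Cov_{\nu^{af}}(f,f')$. Taking $f'=Q$ and applying Gronwall's inequality bounds $2+\E_{\nu^{af}}Q$ by a constant. This bounds all the variances, and then all the means. The function $a\mapsto\ln\E_\nu e^{af}$ thus has a bounded derivative, which gives the exponential moment.

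In particular $d\nu^f/d\nu$ is bounded in $L^2(\nu)$. By \eqref{quad}, the second moment matrices of $\nu^f$ and $\nu$ about $m_\nu$ differ by at most $C\tau$ in Hilbert--Schmidt norm. Since $|m_{\nu^f}-m_\nu|^2\le C\tau$, so do the covariances.
\end{proof}

Call $h$ \emph{admissible} if it is continuously differentiable with $|h(z)|+|h'(z)|\le n^{K+1}e^{|z|}$. Define
\[
\|h\|_*=\sup_{|z|\le L}|h(z)|+n^{-10},\qquad\cP h=h(\xi)-h_1\xi-h_2Q .
\]
Thus $\cP h$ is a function of $\theta$ that depends linearly on $h$. It is constant when $h$ is affine.

\begin{lem}\label{linear}
Let $\nu$ be centered and let $f$ be a test function. There is a remainder $Z$ such that for all $x\in\cX$ and all admissible $h$:

\noindent(a) $|\E_{\nu^f}\cP h-\E_\nu\cP h|\le\|h\|_*Z(x)$;

\noindent(b) if $h_0=h_1=0$, then $|\E_\nu[h(\xi)Q]|\le\|h\|_*Z(x)$.
\end{lem}

\begin{proof}
Below, $Z$ denotes a remainder with $Z\ge1/p$ on $\cX$, which may change from line to line but does not depend on $h$. Let $\mu$ be $\nu$ or $\nu^f$. By Lemma \ref{near}, $|m_\mu-m|^2\le Cs/p$ and $|\E_\mu Q|\le C/\sqrt p$. Under $\mu$, the variable $\xi$ has mean $a=x^\top(m_\mu-m)/\sqrt s=O(1)$ and variance $v\in[c,C]$. It is sub-Gaussian with a bounded constant by Proposition \ref{loc}. Writing $e_\mu(x)=(x^\top\Sigma_\mu x-\tr\Sigma_\mu)/s$, we have
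\[
v-1=e_\mu(x)+\E_\mu Q+O(1/p).
\]
By Lemma \ref{poly}, each of $a^2$, $e_\mu^2$ and $(v-1)^2$ is bounded by a remainder.

Replace $h$ by the continuous function that agrees with it on $[-L,L]$ and is constant on each side. This changes $\E_\mu h(\xi)$, $h_0$, $h_1$ and $h_2$ by at most $n^Ce^{-cL^2}$, which is negligible against $\|h\|_*/p$. The new function is bounded by $\|h\|_*$, and is $n^C$-Lipschitz in $x^\top\theta$ because $s\ge c/\bar t$. Apply Proposition \ref{clt} with $A$ large, and expand $U(a,v)$ about $(0,1)$ using \eqref{heat}. This gives $\E_\mu h(\xi)=h_0+h_1a+h_2(v-1)+O(\|h\|_*Z)$, that is,
\begin{equation}\label{expand}
\E_\mu\cP h=h_0+h_2e_\mu(x)+O(\|h\|_*Z).
\end{equation}
By Lemmas \ref{poly} and \ref{near}, $|e_{\nu^f}-e_\nu|$ is bounded by a remainder. Since $|h_2|\le C\|h\|_*$, this proves (a).

For (b), apply (a) to the test function $Q$. Since $\sqrt p\,Q$ has bounded exponential moments, $d\nu^Q/d\nu$ is within $C/p$ of $1+Q-\E_\nu Q$ in $L^2(\nu)$. The $L^2(\nu)$ norm of $\cP h$ is at most $C\|h\|_*$. Hence $|\Cov_\nu(\cP h,Q)|\le\|h\|_*Z$. If $h_0=h_1=0$, then
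\[
\E_\nu[h(\xi)Q]=\Cov_\nu(\cP h,Q)+\E_\nu\cP h\cdot\E_\nu Q+h_2\E_\nu Q^2 .
\]
The last term is $O(\|h\|_*/p)$. The middle term is controlled by \eqref{expand} and the inequality $|e_\nu|/\sqrt p\le e_\nu^2+1/p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Write $D=D_i$, and put $\omega=\sup_{|z|\le L}|\phi(z)|+n^{-5}$ and $\bar\omega^2=p/(nL^{20})$. Since $L\sqrt s\le L^2\sqrt{p/\lambda}$, (A4) gives
\begin{equation}\label{omega}
\omega\le3w\le3L^{-20},\qquad\E_D\omega^2\le3\bar\omega^2 .
\end{equation}
We will show in both cases that, for some remainder $Z$,
\begin{equation}\label{decomp}
\iota=\E_DS-S+e_1+e_2,\qquad|S|\le\omega Z(X),\quad|e_1|\le L^2\omega^2Z(X),\quad|e_2|\le C\bar\omega^2/p .
\end{equation}
When $X\notin\cX$, all of $\phi$, $\psi$, $b$ and $F_D$ vanish, so the estimates for a fixed $D$ are needed only for $X\in\cX$.

\medskip\noindent Step 1: Expand $\psi$.

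At $b=0$ the mean of $(1+\psi)\gamma$ would be $O(\omega)$, so $|b|\le C\omega$. On $|z|\le L$ we have $e^{-\phi+bz}=1-\phi+bz+O(\omega^2(1+z^2))$, and the Gaussian integrals over $|z|>L$ are $o(\omega^2)$. The equation $\psi_1=0$ gives $b=\phi_1+O(\omega^2)$, and the denominator in \eqref{phi} is $1-\phi_0+O(\omega^2)$. Therefore
\begin{equation}\label{psi}
\psi=-(\phi-\phi_0-\phi_1z)+h,\qquad\|h\|_*\le CL^2\omega^2 .
\end{equation}
The functions $\phi,\psi,h$ are admissible, and $\|\psi\|_*\le CL\omega$. Also $\psi_0=\psi_1=0$ and $\psi_2=-\phi_2+O(L^2\omega^2)=O(\omega)$. This proves \eqref{decomp} in case (i), with $S=\phi_2/p$ and $Z=C/p$ on $\cX$.

\medskip\noindent Step 2: Multiply by $e^G$.

We turn to case (ii). Since $\E(XX^\top)=I$, we have $|\E_D(\phi_1X)|\le(\E_D\phi_1^2)^{1/2}\le C\bar\omega$. Also $|\E_D\phi_2|\le C\bar\omega$. Hence $G=w\chi R-\epsilon'f'$ for a test function $f'$ and a number $0\le\epsilon'\le C\bar\omega/\sqrt p$. The function $w\chi R$ is bounded by $w$ and is $Cw$-Lipschitz.

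For $u,u'\in[0,1]$, the probability measure proportional to $e^{uG+u'f}\nu$ is within a factor $e^{2w}$ of $\nu^{u'f-u\epsilon'f'}$. By Lemma \ref{near} and Proposition \ref{loc}, under this measure every test function has bounded variance, and
\[
\Var\,G\le C(w^2/\lambda+\bar\omega^2/p)\le C\bar\omega^2/p .
\]
Let $\mu\propto e^G\nu$. Differentiating in $u$ shows that test functions have bounded means under $\mu$. Its precision is $1+o(1)$ times that of $\nu$. By \eqref{onestep} and Lemma \ref{near}, both $\mu$ and $\mu^f$ are centered tilts of $W_{i-1}-w\chi R$. Write $\Delta=\E_{\mu^f}-\E_\mu$. Taylor's formula in $u$ gives
\begin{equation}\label{half1}
\ln\E_\mu e^f-\ln\E_\nu e^f=\ln\E_\mu e^{-G}-\ln\E_{\mu^f}e^{-G}=\Delta G+O(\bar\omega^2/p).
\end{equation}
Set $S=\Delta\cP\phi$. Lemma \ref{linear}(a) gives $|S|\le\omega Z(X)$. Up to an additive constant, $G-\E_D\cP\phi$ equals $w\{\chi(\theta)-\chi(m)\}R(\theta)$, which is $O(|\theta-m|/N)$. Since $s\le Cn$, we get $\Delta G=\E_DS+O(n^{-10})$.

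\medskip\noindent Step 3: Multiply by $e^{F_D}$.

Let $J=\{1+\psi(\xi)\}e^{-\psi_2Q}$. Under $\mu$ and $\mu^f$, the variable $J$ is bounded in $L^2$ and has mean $1+O(L\omega)$. Up to an additive constant, $F_D-\ln J$ equals $-w\{\chi(\theta)-\chi(m)\}g(D,\theta)$, which is bounded and $O(|\theta-m|/N)$. Hence
\begin{equation}\label{half2}
\ln\E_{\nu^+}e^f-\ln\E_\mu e^f=\ln\E_{\mu^f}e^{F_D}-\ln\E_\mu e^{F_D}=\{1+O(L\omega)\}\Delta J+O(n^{-10}).
\end{equation}
Because $\psi_1=0$, we have the identity
\[
J=1+\cP\psi-\psi_2\psi(\xi)Q+\{1+\psi(\xi)\}\left(e^{-\psi_2Q}-1+\psi_2Q\right).
\]
Under either measure, the last term has mean $O(\omega^2/p)$, and the term before it has mean $O(L\omega^2Z)$ by Lemma \ref{linear}(b). By \eqref{psi} and Lemma \ref{linear}(a), $\Delta\cP\psi=-S+\Delta\cP h=-S+O(L^2\omega^2Z)$. Adding \eqref{half1} and \eqref{half2} proves \eqref{decomp}.

\medskip\noindent Step 4: Bound the exponential moment.

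We have $\omega\le1$ and $\bar\omega^2\ge n^{-2}$. H\"older's inequality with exponents $1+1/L$ and $L+1$ gives, for every integer $k\ge1$,
\[
\E_D(\omega^2Z^k)\le C\bar\omega^2\|Z\|_{k(L+1)}^k\le C\bar\omega^2k!\,(CL^2/p)^k .
\]
So $\zeta=pZ/L^3$ satisfies $\E_D(\omega^2e^{2\zeta})\le C\bar\omega^2$. Let $U=\pm pL^6(e_1-S)$. By \eqref{omega} and \eqref{decomp}, $|U|\le2L^9\omega\zeta\le\zeta$. Using $e^U\le1+U+U^2e^{|U|}$, we obtain
\[
\ln\E_De^{\pm pL^6\iota}\le pL^6\left(\sup|e_2|+\E_D|e_1|\right)+\E_D\left(U^2e^{|U|}\right)\le CL^{18}\bar\omega^2\le p/n .\qedhere
\]
\end{proof}

\subsection{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{main}]
We use the reductions and notation of Section \ref{tilts}.

\medskip\noindent Step 1: Define a path from each starting tilt.

Let $\cK=\{(y_0,t_0):|y_0|\le2N^3,\ 0.9\alpha\le t_0\le1.1\bar t\}$. For a point of $\cK$, let $\nu_0=\nu^{W_0}_{y_0,t_0}$, and use the frame $m=m_{\nu_0}$, $s=\tr\Sigma_{\nu_0}$. This frame is nonrandom. It satisfies $c_0\le t_0\tau\le1$, and all its test functions have mean zero under $\nu_0$. Define $\nu_i\propto e^{G+F_{D_i}}\nu_{i-1}$, keeping the frame fixed. Then $\nu_i=\nu^{W_i}_{y_i,t_i}$, where
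\begin{equation}\label{path}
t_i=t_0+\frac2s\sum_{j\le i}\{\psi_2(D_j)+\E_D\phi_2\},\qquad
y_i=y_0+(t_i-t_0)m+\sum_{j\le i}\frac{b(D_j)X_j-\E_D(\phi_1X)}{\sqrt s}.
\end{equation}
The measures $\nu_i$ will be used only while $t_i$ is close to $t_0$. The formulas \eqref{path} make sense for all data.

We need crude continuity bounds. For $|y|\le4N^3$ and $t\ge\alpha/2$, the mode of $\nu^{W_0}_{y,t}$ has norm at most $(|y|+n^K)/t$, and the tails about the mode are Gaussian. As $|W_i|\le3n$, the fourth moment of $|\theta|$ under $\nu^{W_i}_{y,t}$ is at most $n^C$. Differentiating under the integral shows that the mean and covariance of $\nu^{W_i}_{y,t}$ are $n^C$-Lipschitz in $(y,t)$. In particular $m$ and $\sqrt s$ are $n^C$-Lipschitz on $\cK$, since $s\ge n^{-C}$.

By (A2), $\phi$ is $n^C$-Lipschitz in $(m,\sqrt s)$ for the norm $\sup_z|\phi(z)|/(1+|z|)$. In that norm $\phi_1,\phi_2,b,\psi_2$ are $C$-Lipschitz functions of $\phi$. For the last two, note that a variation $\dot\phi$ gives $\dot b=\Cov(z,\dot\phi)/\Var(z)$ and $\dot\psi_2=\Cov(z^2,\dot bz-\dot\phi)/2$, with moments taken under $(1+\psi)\gamma$. So the map $(y_0,t_0)\mapsto(y_i,t_i)$ is $n^C$-Lipschitz on $\cK$, whatever the data. Fix an $n^{-C'}$-net $\cK'$ of $\cK$ with at most $e^{CpL}$ points, where $C'$ is large compared with the exponents just obtained.

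\medskip\noindent Step 2: Control all paths from the net.

Let $\mathcal N$ be a $1/4$-net of the unit sphere with at most $9^p$ points. For a starting point in $\cK'$, let $\mathcal F$ consist of the functions $\pm\delta\sqrt p\,Q$ and $\pm\delta v^\top(\theta-m)/\sqrt\tau$, $v\in\mathcal N$. Put $\Lambda_i(f)=\ln\E_{\nu_i}e^f$. Let $E_i$ be the event that $W_i$ is 1-regular and
\begin{equation}\label{good}
|t_i/t_0-1|\le0.01,\qquad|\Lambda_i(f)-\Lambda_0(f)|\le\delta^4\quad\text{for all }f\in\mathcal F .
\end{equation}
It depends only on $D_1,\ldots,D_i$. Lemma \ref{near} gives $\Lambda_0(f)\le C\delta^2$ for $f\in\mathcal F$. So \eqref{good} and Jensen's inequality give $|\E_{\nu_i}f|\le C\delta^2$ for $f\in\mathcal F$, and hence $|\E_{\nu_i}f|\le C\delta\le1$ for all test functions. Therefore \eqref{good} implies that $\nu_i$ is centered, with $C_0=2/c_0$, whenever $W_i$ is 2-regular.

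For $f\in\mathcal F$, consider the sums
\[
\sum_{j\le i}I(E_{j-1})\{\Lambda_j(f)-\Lambda_{j-1}(f)\}\qquad\text{and}\qquad\frac1p\sum_{j\le i}\{\psi_2(D_j)+\E_D\phi_2\}.
\]
If $U_i$ is either one, Proposition \ref{step} shows that $\exp(\pm pL^6U_i-ip/n)$ is a supermartingale. The maximal inequality gives $P(\max_{i\le n}|U_i|>\delta^4)\le2e^{p-pL^2}$. There are at most $e^{CpL}$ such sums. So with probability at least $1-e^{-p}$, they all stay within $\delta^4$ of zero. We work on this event. By \eqref{path} and Step 1,
\begin{equation}\label{move}
|t_i/t_0-1|\le C\delta^4,\qquad|y_i-y_0|\le N^3\qquad\text{for all }i\le n\text{ and all }(y_0,t_0)\in\cK .
\end{equation}
The second bound holds because $t_0|m|\le3N^3$ and the last sum in \eqref{path} has norm at most $Cn\bar t^{1/2}\le N$.

\medskip\noindent Step 3: Carry out the induction.

We show that $E_i$ holds for all $i$ and all starting points in $\cK'$. This is clear for $i=0$. Suppose that it is true up to $i-1$. Then \eqref{good} holds at time $i$ by Step 2, and $W_i$ is 2-regular by \eqref{onestep}. So $\nu_i$ is centered. Let $f=v^\top(\theta-m)/\sqrt\tau$ with $v\in\mathcal N$. By the exponential moment bound in Lemma \ref{near}, $a\mapsto\Lambda_j(af)$ has a bounded fourth derivative on $[-1,1]$ for $j=0,i$. Thus
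\[
\Lambda_j(\delta f)+\Lambda_j(-\delta f)=\delta^2v^\top\Sigma_{\nu_j}v/\tau+O(\delta^4).
\]
Subtracting the two cases and using \eqref{good} and the net $\mathcal N$, we get
\begin{equation}\label{covclose}
\|\Sigma_{\nu_i}-\Sigma_{\nu_0}\|\le C\delta^2/t_0\qquad\text{for every starting point in }\cK' .
\end{equation}

It remains to check \eqref{reg} for $W_i$ with $a=1$, at an arbitrary $(y,t)$ with $t\ge\alpha$. There are three cases.

If $t\ge\bar t$, the Hessian of the negative log density lies between $(1-1/n)tI$ and $(1+1/n)tI$, which suffices.

If $t\le\bar t$ and $|y|>N^3$, the mode of $\nu^{W_0}_{y,t}$ has norm at least $c_0(|y|-n^K)/t\ge N^2$. This measure gives mass at most $e^{-cN^4}$ to the support of $W_i$, and $|W_i|\le3n$. Its central fourth moments are at most $n^C$. By the Cauchy--Schwarz inequality, the covariances of $\nu^{W_i}_{y,t}$ and $\nu^{W_0}_{y,t}$ differ by at most $e^{-n}$, which again suffices.

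Finally let $t\le\bar t$ and $|y|\le N^3$. By \eqref{move}, the continuous map
\[
(y_0,t_0)\mapsto(y,t)-(y_i-y_0,\,t_i-t_0)
\]
sends the compact convex set $\{|y_0|\le2N^3,\ 0.9t\le t_0\le1.1t\}\subset\cK$ into itself. By Brouwer's theorem it has a fixed point, and the path from that point has $(y_i,t_i)=(y,t)$. Move to the nearest starting point in $\cK'$. By Step 1, this changes the covariance at time $i$ by at most $\delta^2/\bar t$. The new starting precision is $t\{1+O(\delta^4)\}$. So \eqref{covclose} gives
\[
(c_0-C\delta^2)I/t\le\Sigma_{\nu^{W_i}_{y,t}}\le(1+C\delta^2)I/t ,
\]
with $C$ independent of $i$. Since $C\delta^2\prec\delta$, the function $W_i$ is 1-regular, and the induction is complete. Proposition \ref{loc} now gives $C_P(\nu^{W_n}_{0,\alpha})\le C/\lambda$.

\medskip\noindent Step 4: Remove the cutoff.

Write $\Pi=\Pi(\cdot|\DD)\propto e^{-H}$ with $H=V+\lambda(R_n-R)$. Then $\tr\nabla^2H\le n^{K+5}$ everywhere, and $|\nabla H|\ge cN$ on $\{|\theta|\ge N/2\}$. For a bounded Lipschitz $f$, integration by parts gives $\E_\Pi(f^2|\nabla H|^2)=\E_\Pi(2f\nabla f^\top\nabla H+f^2\tr\nabla^2H)$. Hence $\E_\Pi(f^2|\nabla H|^2)\le4\E_\Pi|\nabla f|^2+2n^{K+5}\E_\Pi f^2$, and
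\[
\E_\Pi\left[f^2I(|\theta|\ge N/2)\right]\le n^{-2}\E_\Pi(f^2+|\nabla f|^2).
\]
Let $\tilde\chi(\theta)=\chi(2\theta)$, and subtract a constant from $f$ so that $\E_\Pi(\tilde\chi f)=0$. On the support of $\tilde\chi$, the measures $\Pi$ and $\nu^{W_n}_{0,\alpha}$ are proportional. The Poincar\'e inequality of Step 3, applied to $\tilde\chi f$, gives
\[
\E_\Pi(\tilde\chi^2f^2)\le(C/\lambda)\E_\Pi(|\nabla f|^2+N^{-2}f^2).
\]
Add the two displays and absorb the terms in $f^2$ on the left. This yields $\Var_\Pi f\le\E_\Pi f^2\le(C/\lambda)\E_\Pi|\nabla f|^2$. General $f$ follow by truncation.
\end{proof}

The remaining proofs use the relative deviation inequality of Vapnik and Chervonenkis (\citealt{v98}). For a class of sets with VC dimension $v\ge1$, with probability at least $1-e^{-z}$, every set $B$ in the class satisfies
\begin{equation}\label{vc}
|P_n(B)-P(B)|\le C\left\{\sqrt{P(B)(vL+z)/n}+(vL+z)/n\right\},
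\end{equation}
where $P_n$ is the empirical measure. Suppose that $\theta,\theta'$ are supported on a given set of $k$ coordinates. Then $g(\cdot,\theta)-g(\cdot,\theta')$ is a difference of indicators of sets from a class with $v\le Ck$, and by (C2) each set has probability at most $C|\theta-\theta'|$. Put $S_n=R_n-R$. A union bound over $k\ge1$ and the at most $n^{Kk}$ supports shows that, with probability tending to one, all such pairs satisfy
\begin{equation}\label{dev}
|S_n(\theta)-S_n(\theta')|\le C\left\{\sqrt{|\theta-\theta'|\,kL/n}+kL/n\right\}.
\end{equation}
Smoothing the loss replaces $q$ in \eqref{derivs} by a local average. Hence, on all of $\RR^p$,
\begin{equation}\label{smooth}
|\nabla R_\rho|+\|\nabla^2R_\rho\|\le C,\qquad|\nabla R_\rho-\nabla R|\le C\rho,\qquad\|\nabla^2R_\rho-\nabla^2R\|\le Cn^K\rho .
\end{equation}
By (C3) and \eqref{derivs}, $\nabla R(\theta^*)=0$ and $|\theta-\theta^*|^2/(2K)\le R(\theta)-R(\theta^*)\le C|\theta-\theta^*|^2$ on $\Theta$.

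\begin{proof}[Proof of Theorem \ref{cube}]
In this proof let $M^*=\{1,\ldots,p\}$ and $d=p$. Steps 1 and 2 are written so that they also apply under the assumptions of Theorem \ref{bma}. In both settings, $dL^2\le\lambda\le n/L^{22}$, $\epsilon^2\ge d/\lambda$ and $\epsilon\to0$.

\medskip\noindent Step 1: Show contraction.

Let $\theta\in\Theta$, and let $k\ge d$ be the size of the union of its support with $M^*$. By \eqref{dev}, Young's inequality and $|S_n|\le2$,
\[
|S_n(\theta)-S_n(\theta^*)|\le|\theta-\theta^*|^2/(4K)+C(kL/n)^{2/3}.
\]
The upper bound on $\lambda$ gives $C\lambda(kL/n)^{2/3}\le k$. Therefore
\begin{equation}\label{sandwich}
\lambda|\theta-\theta^*|^2/(4K)-k\le\lambda\{R_n(\theta)-R_n(\theta^*)\}\le C\lambda|\theta-\theta^*|^2+k .
\end{equation}
The ball of radius $\lambda^{-1/2}$ about $\theta^*$ has mass at least $e^{-dL}$ under $\pi(\cdot|M^*)$. So
\begin{equation}\label{denom}
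\int e^{-\lambda\{R_n(\theta)-R_n(\theta^*)\}}\pi(d\theta|M^*)\ge e^{-CdL}.
\end{equation}
The contraction claim follows from \eqref{sandwich} and \eqref{denom}.

\medskip\noindent Step 2: Show that $|\widehat\theta-\theta^*|\le C\epsilon$ with probability tending to one.

The bounds on $\lambda$ imply $n\epsilon^3\ge dL^{22}$. By (C1) and (C2), each coordinate of $\nabla g_\epsilon(D,\theta)$ has $k$th absolute moment at most $k!\,C^k\epsilon^{1-k}$. Each batch is independent of the current iterate. By Bernstein's inequality and a union bound, with probability tending to one every batch gradient is within $a=L^2(n\epsilon)^{-1/2}$ of $\nabla R_\epsilon$ in every coordinate.

Let $\theta$ be the current iterate and $z=\theta-c_1\nabla R_\epsilon(\theta)$. For small $c_1$, (C3) and \eqref{smooth} give $|z-\theta^*|\le(1-c)|\theta-\theta^*|+C\epsilon$. After the noisy step and soft thresholding, a coordinate $j\notin M^*$ has absolute value at most $|z_j|$, and a coordinate $j\in M^*$ is within $2c_1a$ of $z_j$. Projection does not increase the distance to $\theta^*$. As $a\sqrt d\le\epsilon$, the next iterate is within $(1-c)|\theta-\theta^*|+C\epsilon$ of $\theta^*$. The claim follows after $\lceil L^2\rceil$ iterations.

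\medskip\noindent Step 3: Analyze the walk.

Let $\Pi_\rho\propto e^{-\lambda R_{n,\rho}}I(\theta\in\Theta)$ be its target. As in \citet{nw24}, we compare it with a confined version. Put $r_0=1/(2K)$. Let $\varpi$ vanish on $[0,r_0]$, with $\varpi''$ rising linearly from $0$ to $1$ on $[r_0,2r_0]$ and equal to $1$ afterwards. The Hessian of $\varpi(|\theta-\theta^*|)$ lies between $0$ and $I$, and is at least $I/4$ when $|\theta-\theta^*|\ge2r_0$. Let $U=C_1\varpi(|\theta-\theta^*|)$ with $C_1$ large. By (C3) and \eqref{smooth}, $cI\le\nabla^2(R_\rho+U)\le CI$ on $\RR^p$.

The loss $g_\rho$ and the prior proportional to $e^{-\lambda U}$ thus satisfy (A1)--(A3) with a larger $K$. By (C2), $\sigma^2(r)\le2K(r+\rho)$, so
\[
\lambda^2\sigma^2\big(L^2\sqrt{p/\lambda}\big)\le CL^2\lambda^{3/2}p^{1/2}\le Cnp/L^{20.5},
\]
and (A4) holds. By Theorem \ref{main}, with probability tending to one, $\widetilde\Pi\propto e^{-\lambda(R_{n,\rho}+U)}$ has $C_P\le C/\lambda\le1$. Also $\max_i|X_i|^2\le Cp$ with probability tending to one, and then the Hessian of its log density has norm at most $\Gamma$.

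The loss $g_\rho$ is an average of indicator losses with shifted thresholds. So \eqref{vc} gives $\sup_\theta|R_{n,\rho}-R_\rho|\le C\sqrt{pL/n}=o(1)$ with probability tending to one. Up to additive constants, the negative log densities of $\Pi_\rho$ and $\widetilde\Pi$ then lie between $c\lambda|\theta-\theta^*|^2-o(\lambda)$ and $C\lambda|\theta-\theta^*|^2+o(\lambda)$ on their supports. A ball of radius $1/n$ has volume at least $e^{-CpL}=e^{-o(\lambda)}$. This has two consequences. First, both measures give mass at most $e^{-c\lambda}$ to $\{|\theta-\theta^*|>r_0/2\}$. They are proportional on $\{|\theta-\theta^*|\le r_0\}$, so $\|\Pi_\rho-\widetilde\Pi\|_{\TV}\le2e^{-c\lambda}$. Second, by Step 2 the starting law is at most $e^{o(\lambda)}\widetilde\Pi$.

Run the walks for $\Pi_\rho$ and $\widetilde\Pi$ with the same random numbers. At each step the law of the second walk is at most $e^{o(\lambda)}\widetilde\Pi$. So, except with probability $n^Ce^{-c\lambda}$, it stays within $r_0/2$ of $\theta^*$ and every proposed increment is shorter than $r_0/2$. On this event the two walks coincide. Proposition \ref{rwm} applies to the second walk. Since $\lambda\ge L^4$, we conclude that $\|\widehat\Pi-\Pi_\rho\|_{\TV}=o(n^{-A})$.

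\medskip\noindent Step 4: Remove the smoothing.

The measures $\Pi(\cdot|\DD)$ and $\Pi_\rho$ are proportional outside the slabs $B_i=\{\theta:|X_i^\top\theta-X_{0,i}|\le\rho\}$. Deleting the $i$th term from the exponent changes either measure by a factor of at most $e^2$ and makes it independent of $D_i$. By (C2), $B_i$ therefore has expected mass at most $2e^2K\rho$ under either measure. So $\E\|\Pi(\cdot|\DD)-\Pi_\rho\|_{\TV}\le Cn\rho$. By Markov's inequality and Step 3, $\|\widehat\Pi-\Pi(\cdot|\DD)\|_{\TV}\le n^{-A}/2$ with probability tending to one. Each stage of the algorithm takes at most $n^C$ operations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bma}]
Let $M\ne M^*$ add $a$ coordinates to $M^*$ and omit $b$ of them. Every $\theta\in\RR^M$ has $|\theta-\theta^*|^2\ge b\theta_{\min}^2$. By \eqref{sandwich} with $k\le d+a$, and by \eqref{denom},
\[
\frac{\pi(M|\DD)}{\pi(M^*|\DD)}\le\exp\left\{-\kappa(a-b)-\frac{\lambda b\theta_{\min}^2}{4K}+a+CdL\right\}\le e^{-\kappa(a+b)/2}.
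\]
At most $n^{Kj}$ models have $a+b=j$, and $\kappa\ge L^4$. Summing gives $1-\pi(M^*|\DD)\le e^{-\kappa/4}$.

By Step 2 of the previous proof, $|\widehat\theta-\theta^*|\le C\epsilon$. Since $\theta_{\min}\ge L^{3/2}\epsilon$, we have $\widehat M=M^*$ with probability tending to one. Conditions (C1)--(C3) pass to the covariates in $M^*$; for (C2), take conditional expectations of $f_0$ and $q$. Steps 3 and 4 of that proof, in dimension $d$, give $\|\widehat\Pi-\Pi(\cdot|M^*,\DD)\|_{\TV}\le n^{-A}/2$. Inequality \eqref{jl} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We plant a well in the risk at a random place and show that the planting cannot be detected. Wells must then be present without planting. This device is familiar from random constraint satisfaction (\citealt{ac08}). For a large constant $a$, put
\[
\epsilon=(p/n)^{1/3},\qquad r=\epsilon/L,\qquad\beta=\epsilon\sqrt{aL},\qquad h(z)=\int_1^2\sin(\xi z)\,d\xi .
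\]
Then $\beta\to0$ and $n\beta^2r=ap$. Write $\eta(x_0)=-\frac12\tanh x_0$, and let $P$ be the true law of $\DD$. Under $P_\vartheta$, the covariates have the same law and
\[
\E(Y|X_0,X)=\eta(X_0)+\beta\sqrt{1-\eta^2(X_0)}\;h_\vartheta,\qquad h_\vartheta=h\left((X^\top\vartheta-X_0)/r\right).
\]
Fix $j\in\{1,2\}$, and let $\bar P$ be the average of $P_\vartheta$ over $\vartheta$ uniform on the sphere of radius $j\epsilon$.

\medskip\noindent Step 1: Show that $\|\bar P-P\|_{\TV}\to0$.

The inner product of $dP_\vartheta/dP$ and $dP_{\vartheta'}/dP$ in $L^2(P)$ is $\{1+\beta^2\E(h_\vartheta h_{\vartheta'})\}^n$. For centered jointly normal $U,U'$ we have $\E(\sin U\sin U')\le\frac12e^{-\Var(U-U')/2}$. For $|\vartheta|=|\vartheta'|$ and $\xi,\xi'\ge1$, we have $|\xi\vartheta-\xi'\vartheta'|\ge|\vartheta-\vartheta'|$. Therefore
\[
\E(h_\vartheta h_{\vartheta'})\le\frac12\int_1^2\!\!\int_1^2\exp\left\{-\frac{|\vartheta-\vartheta'|^2+(\xi-\xi')^2}{2r^2}\right\}d\xi\,d\xi'\le Cr\,e^{-|\vartheta-\vartheta'|^2/(2r^2)}.
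\]
Two independent points of the sphere are within $2r\sqrt L$ of each other with probability at most $(C/\sqrt L)^{p-1}$. Hence
\[
\E_P(d\bar P/dP)^2\le e^{Cap}(C/\sqrt L)^{p-1}+e^{Cap/n^2}\to1 ,
\]
which proves the claim.

\medskip\noindent Step 2: Find a well under $P_\vartheta$.

Let $R^\vartheta$ be the theoretical risk under $P_\vartheta$. Let $\varphi$ be the standard normal density, and let $\tilde\varphi=\varphi\sqrt{1-\eta^2}$, which is Lipschitz. Uniformly over $|u|\le2r$,
\begin{align*}
R^\vartheta(\vartheta+u)-R^\vartheta(\vartheta)
&=R(\vartheta+u)-R(\vartheta)+\beta r\,\E\int_0^{X^\top u/r}h(z)\tilde\varphi(X^\top\vartheta+rz)\,dz\\
&=\beta r\left\{\varphi(0)\int_1^2\left(1-e^{-\xi^2|u|^2/(2r^2)}\right)\frac{d\xi}{\xi}+o(1)\right\},
\end{align*}
because $|R(\vartheta+u)-R(\vartheta)|\le C\epsilon r=o(\beta r)$. The last integral is strictly increasing in $|u|/r$. So $R^\vartheta$ is larger on the shell $\{r\le|u|\le2r\}$ than on the core $\{|u|\le r/2\}$, by at least $c\beta r$ with $c$ absolute.

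We bound $S_n=R_n-R^\vartheta$ by chaining. Take $2^{-k}r$-nets of the ball $\{|u|\le2r\}$, with at most $(5\cdot2^k)^p$ points, for $k=0,1,\ldots$ until the mesh falls below $pL/n$. Link each net point to a nearest point of the previous net, or to $u=0$ when $k=0$. The loss difference along a link at level $k$ has variance at most $C2^{-k}r$. By Bernstein's inequality, with probability tending to one, $S_n$ changes along every such link by at most $C\{2^{-k}r(k+1)p/n\}^{1/2}+C(k+1)p/n$. The bound \eqref{dev} uses only the law of the covariates, so it holds under $P_\vartheta$ and bounds the change below the finest net by $CpL/n$. Summing,
\[
\sup_{|u|\le2r}|S_n(\vartheta+u)-S_n(\vartheta)|\le C\sqrt{rp/n}+CL^2p/n\le C\beta r/\sqrt a ,
\]
with $C$ absolute. Next, \eqref{vc} for the slabs $\{|X^\top\theta-X_0|\le1/n\}$ gives $\sup_\theta|R_{n,\rho}-R_n|\le CpL/n=o(\beta r)$. Choose $a$ large. With $P_\vartheta$-probability tending to one, uniformly in $\vartheta$,
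\begin{equation}\label{well}
\inf_{r\le|u|\le2r}R_{n,\rho}(\vartheta+u)-\sup_{|u|\le r/2}R_{n,\rho}(\vartheta+u)\ge c\beta r .
\end{equation}

\medskip\noindent Step 3: Bound the Poincar\'e constant.

By Steps 1 and 2, with $P$-probability tending to one, each of the spheres of radii $\epsilon$ and $2\epsilon$ contains a point satisfying \eqref{well}. The balls of radius $2r$ about these two points are disjoint, and the prior is constant on them. One of the balls has quasi-posterior mass at most $1/2$. Write $\Pi$ for the quasi-posterior. For that ball,
\[
\Pi(\text{shell})\le4^pe^{-c\lambda\beta r}\,\Pi(\text{core})\le4^pe^{-cp\sqrt L}\,\Pi(\text{core}).
\]
Let $f$ equal $1$ for $|u|\le r$ and $0$ for $|u|\ge2r$, and be linear in $|u|$ in between. Then $\Var_\Pi f\ge\Pi(\text{core})/2$ and $\E_\Pi|\nabla f|^2=r^{-2}\Pi(\text{shell})$. So $C_P(\Pi)\ge r^24^{-p}e^{cp\sqrt L}/2\ge e^p$, since $r\ge1/n$ and $p\ge L^2$.
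\end{proof}

\end{document}
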